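\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}\newcommand{\z}{\mathfrak z}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\DD}{\mathbb D}
\newcommand{\cS}{\mathcal S}\newcommand{\cA}{\mathcal A}\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}\newcommand{\cI}{\mathcal I}\newcommand{\cG}{\mathcal G}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\Og}{\mathrm O}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{rem}{Remark}

\title[Orbital integrals for a dual pair]{A characterization of the orbital integrals on the symplectic space of a real reductive dual pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
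For every irreducible real reductive dual pair we determine the space of orbital integrals of the Schwartz functions on the underlying symplectic space. It is defined by estimates for the iterates of a Bessel operator in each variable and by explicit relations along the walls. This is the analog for dual pairs of the theorems of Harish-Chandra and Bouaziz. On the way we estimate all derivatives of the orbital integrals on all Cartan subspaces, uniformly up to the origin.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $(G,G')$ be an irreducible real reductive dual pair acting on a symplectic space $W$, and put $S=G\times G'$. Howe's correspondence produces $S$-invariant eigendistributions on $W$. To analyze them as Harish-Chandra analyzed characters, one has to know the orbital integrals against which they are integrated. On a reductive Lie algebra these are completely understood. Harish-Chandra \cite{HC57,Va} bounded all their derivatives and found their jump relations, and Bouaziz \cite{Bo} proved that there are no other constraints.

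Much less is known on $W$. McKee, Pasquale and Przebinda \cite{MPP15} obtained an integration formula over the Cartan subspaces $\h_{\bar1}\subseteq W$. In their notation it involves the functions
\begin{equation}\label{eq:MPP}
F_\phi(x)=|\pi_{\mathfrak s_{\bar0}/\h_{\bar1}^2}(x^2)|\int_{S/S^{\h_{\bar1}}}\int_{\mathfrak s_{\bar1}(\mathsf V^0)}\phi(g.(x+v))\,dv\,d(gS^{\h_{\bar1}}).
\end{equation}
Their main theorem is an upper bound for $F_\phi$, with rapid decay at infinity and logarithms along certain walls. They left the derivatives open, and estimated them later for pairs with one compact member \cite{MPP20}. When the Lie algebra of $G$ has dimension one, the orbital integrals are given by the classical results of Meth\'ee and Tengstrand on quadratic forms \cite{Te}. For $(\GL_2(\R),\GL_2(\R))$, Harinck and Jacquet \cite{HJ} described them near the non-zero semisimple points, and pointed out that descent does not reach the origin.

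Here we determine the orbital integrals for all pairs. Let $G$ be the smaller member and $\tau:W\to\g$ its moment map. Then $F_\phi(x)$ is a constant multiple of $|\pi_\g(y)|f_\phi(y)$, where $y=\tau(x)$ has eigenvalue coordinates $y_1,\dots,y_n$, $\pi_\g$ is the product of the positive roots, and $f_\phi$ is Harish-Chandra's orbital integral of $\tau_*\phi$. The singularities of $f_\phi$ are governed by one integer $\nu\ge0$, which measures the difference in size between $G'$ and $G$.

Our first result (Theorem \ref{thm:estimate}) bounds every derivative $\partial^\alpha f_\phi$. It is rapidly decreasing at infinity, and near $y_j=0$ the variable $y_j$ contributes a factor
\[
1\quad(\alpha_j<\nu),\qquad \log(1/|y_j|)\quad(\alpha_j=\nu),\qquad |y_j|^{\nu-\alpha_j}\quad(\alpha_j>\nu).
\]
In particular, if $\nu>0$, then $F_\phi=O(|\pi_\g|)$, with no logarithm. The main result (Theorem \ref{thm:main}) describes the image of $\phi\mapsto f_\phi$ exactly. An invariant function is an orbital integral if and only if it vanishes outside $\tau(W)$, satisfies uniform estimates for the iterates of the operators $B_j=y_j\partial_j^2+(1-\nu)\partial_j$, and obeys explicit relations at the generic points of the walls. No further condition appears where walls meet. There is no assumption on the ranks, the signatures or the Cartan subspaces.

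The proof of the estimates adapts Harish-Chandra's argument in \cite{HC57}. The operators $B_j$ occur for $(\GL_2(\R),\GL_2(\R))$ in \cite{HJ}, and they fit into the general theory of radial components for polar representations \cite{BLNS}. The use of descent and of the filtration by Cartan subalgebras follows \cite{Bo}. Treating the remaining singular set by a Fourier transform is an idea familiar from work on smooth transfer, for example \cite{AG13}. In our case it leaves a finite dimensional obstruction. We remove it with the help of the theory of invariant differential operators of Wallach \cite{Wa} and Levasseur--Stafford \cite{LS}, which was applied to distributions on the nilpotent cone in \cite{Wa,Le}.

Section \ref{sec:Lie} recalls the facts on Lie algebras that we use. Section \ref{sec:W} contains the descent and the differential equations, and section \ref{sec:est} the estimates. The wall relations are stated in section \ref{sec:walls}, and the main theorem is proved in section \ref{sec:image}. The computations in rank one are in Appendix A. The finite dimensional obstruction is treated in Appendix B.

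\section{Orbital integrals on a reductive Lie algebra}\label{sec:Lie}

In this section $G$ is a product of real classical groups. The trace form is used to normalize measures and to define the Fourier transform on $\g$. Let $\h$ be a Cartan subalgebra with centralizer $H$, and let $\eps=\prod\alpha/|\alpha|$, the product being over the positive imaginary roots. For $\psi\in\cS(\g)$ and regular $Y\in\h$ set
\[
f_\psi(Y)=|\pi_\g(Y)|\int_{G/H}\psi(g.Y)\,d(gH).
\]

Let $Y_0$ be a generic point of the kernel of a noncompact imaginary root. The derived algebra of its centralizer is $\mathfrak{sl}_2(\R)$. Choose in it a hyperbolic element $X_h$ and an elliptic element $X_e$ conjugate to $iX_h$ over $\C$. Put $e_0=2$ if some element of $G$ fixes $Y_0$ and maps $X_e$ to $-X_e$, and $e_0=1$ otherwise. For an invariant function $f$ and small $t>0$ let
\[
m_h(t)=f(Y_0+tX_h),\qquad m_\pm(t)=e_0^{-1}f(Y_0\pm tX_e).
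\]
All our functions will have expansions
\[
m_\bullet(t)\sim\sum_{k\ge0}(a_\bullet^k+b_\bullet^k\log t)\,t^k\qquad(\bullet=h,+,-).
\]
Harish-Chandra's jump relation reads
\begin{equation}\label{eq:jump}
a_+^k+(-1)^ka_-^k=i^ka_h^k.
\end{equation}

\begin{thm}[\cite{HC57}, {\cite[Part I, \S3]{Va}}, {\cite[Th\'eor\`eme 4.1.1]{Bo}}]\label{thm:HCB}
\

(a) The function $\eps f_\psi$ extends smoothly to the complement in $\h$ of the kernels of the noncompact imaginary roots. Each of its derivatives is bounded by a continuous seminorm of $\psi\in\cS(\g)$, and \eqref{eq:jump} holds for all $k$.

(b) Let $\mathcal B(\g)$ be the space of invariant functions with this smoothness property, bounded derivatives, the relations \eqref{eq:jump}, and bounded support on each $\h$. Then $\psi\mapsto f_\psi$ maps $C_c^\infty(\g)$ onto $\mathcal B(\g)$. Every invariant distribution factors through a continuous linear form on $\mathcal B(\g)$.
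\end{thm}

(One passes from connected groups to our groups by summing over the components.) The split rank of $\h$ is the dimension of its split part. The next facts are due to Harish-Chandra; see \cite{HC65} and \cite[Part I, \S\S6--7]{Va}.

\begin{thm}\label{thm:Fourier}
(a) Let $\Theta$ be the Fourier transform of an invariant distribution supported in the nilpotent cone. Then $\Theta$ is a locally integrable function, and $\pi_\g\Theta$ is a polynomial on each component of the complement in $\h$ of the kernels of the real roots. If $\Theta$ vanishes on the Cartan subalgebras of split rank smaller than that of $\h$, then (by the matching conditions) these polynomials are invariant under the reflections in the real roots.

(b) On the regular set, the Fourier transform of $\psi\mapsto f_\psi(Y)$ is
\[
|\pi_\g(X)|^{-1}\sum_{w\in\mathcal W}c_w\,e^{i\langle wY,X\rangle}.
\]
Here $\mathcal W$ is the complex Weyl group, and $c_w$ is locally constant in the regular elements $X,Y$. This function vanishes unless a conjugate of $X$ centralizes the split part of the Cartan subalgebra containing $Y$.
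\end{thm}

\section{Orbital integrals on the symplectic space and their differential equations}\label{sec:W}

For a pair of type I, $G$ and $G'$ are the isometry groups of non-degenerate forms, one hermitian and one skew-hermitian, on vector spaces $V,V'$ over a real division algebra $\DD$ with involution. Then $W=\mathrm{Hom}(V,V')$ and $\tau(w)=w^*w$. We identify $\g$ with the forms on $V$ of the same kind as the form on $V'$, so that $\tau(w)$ is the pull-back of the latter by $w$. For a pair of type II, $W=\mathrm{Hom}(V,V')\oplus\mathrm{Hom}(V',V)$ and $\tau(A,A')=A'A$.

The complexified pair consists of one or two copies of a complex pair. We order the members, and define $\nu$, as follows:
\[
\begin{array}{lll}
(\GL_d,\GL_{d'}),& d\le d',&\nu=d'-d;\\
(\Og_d,\Sp_{d'}),& d\le d',&\nu=d'-d+1;\\
(\Sp_d,\Og_{d'}),& d<d',&\nu=d'-d-1.
\end{array}
\]
We say that the pair \emph{has a signature} if $G'$ is $\Og_{r,s}$, $\mathrm U_{r,s}$ or $\Sp_{r,s}$, and then take the form on $V'$ to be the hermitian one. In that case $\tau(W)$ is the closed set of forms with at most $r$ positive and at most $s$ negative squares. Otherwise $\tau(W)=\g$.

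On a Cartan subalgebra $\h\subseteq\g$ we use the standard eigenvalue coordinates $y_1,\dots,y_n$, where $n=\dim_\R\h$. Each $y_j$ is real, or imaginary, or belongs to a \emph{conjugate pair} $\bar y_j=\pm y_k$ with $k\ne j$. Let $\partial_j$ be the dual complex vector fields, and set
\[
\theta_j=y_j\partial_j,\qquad B_j=\partial_j(\theta_j-\nu).
\]
A \emph{chamber} is a component of the complement of the kernels of the real roots, of the imaginary roots, and of those forms $\mathrm{Re}\,y_j$, $\mathrm{Im}\,y_j$ that are not zero. It is an open convex cone.

Let $\cP$ be the algebra of polynomials on $\g$ invariant under the full complex group. On $\h$ these are the symmetric polynomials in the $y_j$ (for $\GL_d$) or in the $y_j^2$ (otherwise) of each copy. Fix real homogeneous generators $\mathbf P=(P_1,\dots,P_n)$. Put $p=\prod y_j^2\in\cP$, and let $\g^\times$ be the set of regular semisimple elements with $p\neq0$. A \emph{cut-off} is a function in $C_c^\infty(\R^n)$ composed with $\mathbf P$. We fix a cut-off $\kappa$ equal to $1$ near $\mathbf P=0$.

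Being a moment map, $\tau$ is a submersion at $w$ if and only if the stabilizer of $w$ in $\g$ is zero. This holds if $w$ (in type II, $A$) is injective. If $G$ is an orthogonal group, it also holds when $\ker w$ is a line, since a skew form cannot have rank one. Thus $\tau$ is a submersion at all real or complex points where $p\circ\tau\ne0$.

For $\phi\in\cS(W)$ define $f_\phi=f_{\tau_*\phi}$ on $\g^\times$; convergence is part of Lemma \ref{lem:crude}. Let $\cF$ be the space of all $f_\phi$. If $u$ is invariant and supported near the orbit of a point of $\h\cap\g^\times$, then
\begin{equation}\label{eq:Weyl}
\int_W\phi\,(u\circ\tau)\,dw=\int|\pi_\g|\,f_\phi\,u\,dy,
\end{equation}
the last integral being over a neighborhood of that point. By Witt's theorem, a non-empty fiber of $\tau$ over $\g^\times$ is one $G'$-orbit up to a null set. So \eqref{eq:Weyl} and the integration formula \cite[Theorem 21]{MPP15} give
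\begin{equation}\label{eq:compare}
F_\phi(x)=\mathrm{const}\cdot|\pi_\g(y)|\,f_\phi(y)\qquad(y=\tau(x)).
\end{equation}
The space $\cF$ is stable under multiplication by $\cP$ and by cut-offs. For a suitable $a$, the dilation $\rho_t\phi(w)=t^a\phi(t^{1/2}w)$ satisfies $f_{\rho_t\phi}(Y)=f_\phi(tY)$.

If $U\subseteq\R^n$ is a small ball, then $\mathbf P^{-1}(U)$ is a finite disjoint union of open sets $G.\z'\cong G\times_Z\z'$. There is one for each semisimple orbit $G.Y_0$ over the center of $U$. Here $Z$ is the centralizer of $Y_0$, and $\z'$ is an invariant semialgebraic neighborhood of $Y_0$ in its Lie algebra $\z$. We call $f$ \emph{concentrated at} $Y_0$ if it vanishes outside $G.\z'\cap\mathbf P^{-1}(U_1)$ for a compact $U_1\subset U$.

Suppose $Y_0\in\tau(W)$, and put $V_0=\ker Y_0$, $V_1=Y_0V$. Then $Z=G_0\times Z_1$ and $\z=\g_0\oplus\z_1$. In type I, choose $\iota:V_1\to V'$ with $\iota^*\iota=Y_0$ and let $V_0'=(\iota V_1)^\perp$. In type II, take any injection $\iota$ and any complement $V_0'$. The spaces $V_0,V_0'$ define a pair $(G_0,G_0')$ with the same $\nu$ and moment map $\tau_0:W_0\to\g_0$. For $\phi_0\in\cS(W_0\times\z_1)$, let $f_{\phi_0}$ be the orbital integral on $\z$ of $(\tau_0\times\mathrm{id})_*\phi_0$.

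\begin{lem}\label{lem:descent}
Let $f$ be concentrated at $Y_0$. Then $f\in\cF$ if and only if the restriction of $|\pi_\g/\pi_\z|f$ to $\z'$, extended by zero, is of the form $f_{\phi_0}$.
\end{lem}

\begin{proof}
For $Y_1\in\z_1$ in an invariant neighborhood of $Y_0$, put $\sigma(Y_1)=\iota\,(Y_0^{-1}Y_1)^{1/2}$ in type I and $\sigma(Y_1)=(\iota,Y_1\iota^{-1})$ in type II. Then $\tau(w_0\oplus\sigma(Y_1))=\tau_0(w_0)+Y_1$. Consider the semialgebraic map
\[
(g,w_0,Y_1)\mapsto g.(w_0\oplus\sigma(Y_1))\qquad(g\in S,\ \tau_0(w_0)+Y_1\in\z').
\]
By Witt's theorem, its restriction to $g\in G'$ is a submersion onto $\tau^{-1}(\z')$. Hence the map is a submersion onto $\tau^{-1}(G.\z')\cong G\times_Z\tau^{-1}(\z')$.

Push-forward by a surjective Nash submersion maps the Schwartz measures onto the Schwartz measures \cite[Theorem B.2.4]{AG09}. Suppose that a Schwartz measure has push-forward $\phi$, and that its integral over $S$ is $\phi_0$. Then \eqref{eq:Weyl} gives $|\pi_\g|f_\phi=|\pi_\z|f_{\phi_0}$ on $\z'$. After multiplication by a cut-off, both implications follow.
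\end{proof}

\begin{pro}\label{pro:radial}
There is a real constant $c\ne0$ with the following property. For $P\in\cP$, let $D_P$ be the differential operator on $W$ that the symplectic Fourier transform converts into multiplication by $P(c\tau(w))$. Then
\[
f_{D_P\phi}=P(B_1,\dots,B_n)f_\phi .
\]
\end{pro}

\begin{proof}
Let $B_j^t=y_j\partial_j^2+(1+\nu)\partial_j$. By \eqref{eq:Weyl}, the claim is equivalent to
\[
D_P(u\circ\tau)=\big(\pi_\g^{-1}P(B^t)(\pi_\g u)\big)\circ\tau
\]
for smooth invariant $u$ on $\g^\times$. The $P_a$ are local coordinates on $\h\cap\g^\times$, so it is enough to take $u\in\cP$. The formula is then an identity of rational functions on $W_\C$. We may therefore assume that $\DD=\R$ and that $G$, $G'$ and $\h$ are split.

Embed $\h$ diagonally in $\g\oplus\g'$. An element with $y_1>\dots>y_n>0$ defines a parabolic subgroup $Q\subseteq S$, with opposite nilradical $\mathfrak n_-$, and a decomposition
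\[
W=W_-\oplus(\R^{2n}\oplus W^{00})\oplus W_+
\]
by the sign of the eigenvalues. Here $W^{00}\neq0$ only if $G$ is an odd orthogonal group. The summand $\R^{2n}$ has symplectic coordinates $z_j,z_j'$, up to a common real factor. On the sum of the last three terms, $\tau$ is triangular with diagonal $y_j=z_jz_j'$.

Let $K\subseteq S$ be a maximal compact subgroup. The map
\[
K\times_{K\cap Q}(\R^{2n}\oplus W^{00}\oplus W_+)\to W
\]
has constant finite degree over the split part of $\g^\times$, since its fibers correspond to the orderings of the eigenvalues. Its Jacobian is the determinant of the action map $\mathfrak n_-\to W_-$, which we compute weight by weight. A weight $y_i\pm y_j$ gives a $2\times2$ block with determinant $z_iz_i'\pm z_jz_j'$. The weights proportional to $y_j$ give a factor $z_j'$ for each root vector in $\g$ and a factor $z_j$ for each root vector in $\g'$. There are $\nu$ more of the second kind. The result is independent of the component in $W^{00}$, on which a symplectic subgroup has a dense orbit. So the Jacobian is a constant times $|\pi_\g(y)|\prod|z_j|^\nu$.

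We may assume that $\phi$ is $K$-invariant. Set $\phi^Q(z,z')=\int_{W^{00}\oplus W_+}\phi((z,z')+w)\,dw$. Then
\begin{equation}\label{eq:split}
f_\phi(y)=\mathrm{const}\int_{\R^n}\phi^Q(z,y/z)\prod_j|z_j|^{\nu-1}\,dz .
\end{equation}
The Fourier transform of $\phi^Q$ is the integral of $\hat\phi$ along $W_+$. Hence, for the right $c$, we have $(D_P\phi)^Q=P(\partial_{z_1}\partial_{z_1'},\dots,\partial_{z_n}\partial_{z_n'})\phi^Q$. It remains to note that
$\partial_z\partial_{z'}\big(|z|^\nu u(zz')\big)=|z|^\nu(B^tu)(zz')$.
\end{proof}

\section{Estimates for the derivatives of an orbital integral}\label{sec:est}

Fix a chamber $C$, and put $\delta(y)=\prod_j\min(1,|y_j|)$. Let $\cA(C)$ be the Fr\'echet space of smooth functions on $C$ for which all the seminorms
\begin{equation}\label{eq:seminorm}
\sup_C\ \delta(y)\,(1+|y|)^M\,|\theta^\alpha B^\beta f(y)|\qquad(\alpha,\beta\in\mathbb N^n,\ M\ge0)
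\end{equation}
are finite. It is stable under $\theta_j$ and $B_j$. Since $B(uf)=uBf+2(\partial u)\theta f+(Bu)f$, it is also stable under multiplication by smooth functions on $\h$ whose derivatives have polynomial growth. In the estimates for $f_\phi$ below, the implied constants are continuous seminorms of $\phi$.

\begin{lem}\label{lem:crude}
The function $f_\phi$ is smooth on $C$. There is one $N$ such that, for all $\alpha,\beta,M$,
\begin{equation}\label{eq:crude}
\theta^\alpha B^\beta f_\phi=O\big(\delta^{-N}(1+|y|)^{-M}\big).
\end{equation}
\end{lem}

\begin{proof}
By the Nullstellensatz, any constant vector field on $\g$, multiplied by a power of $p$, lifts to a polynomial vector field on $W$. So for each $k$ there is $N$ such that the derivatives of order at most $k$ of $p^N\tau_*\phi$ are push-forwards of Schwartz functions. By Sobolev's inequality, each derivative of $\tau_*\phi$ is rapidly decreasing after multiplication by a power of $p$.

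Let $u\in C^\infty(\R)$ vanish near $0$ and equal $1$ outside $[-\frac12,\frac12]$. For $0<t\le1$, each Schwartz seminorm of $u(p/t)\tau_*\phi$ is bounded by a power of $1/t$. Apply Theorem \ref{thm:HCB}(a) to this function, with $t=\min(1,|p(y)|)$. Doing the same with $\phi$ multiplied by powers of $1+|\mathbf P\circ\tau|^2$, we get \eqref{eq:crude} with $N$ depending on $\alpha$ and $\beta$, but not on $M$.

Since $\theta^2=\nu\theta+yB$, it suffices to prove \eqref{eq:crude} for $\alpha\in\{0,1\}^n$. Finitely many monomials $y^\gamma$ generate $\C[y]$ as a $\cP$-module. By Proposition \ref{pro:radial}, every $B^\beta f_\phi$ is therefore a sum $\sum_\gamma B^\gamma f_{\phi_\gamma}$ over this fixed finite set. Hence one $N$ works for all $\alpha,\beta$.
\end{proof}

Choose branches of the $\log y_j$ on $C$. In one variable consider the operators
\[
\partial^k\ \ (0\le k<\nu),\qquad L_k=\theta\partial^\nu B^k,\qquad M_k=\partial^\nu B^k-(\log y)L_k\ \ (k\ge0).
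\]
We give them the \emph{weights} $k$, $\nu+k$ and $\nu+k$ respectively. (For $\nu=0$, the operators $L_0$ and $M_0$ are used in \cite{HJ}.) A \emph{boundary operator} $D$ is a product of such operators, one in each variable. Its weight $|D|$ is the sum of their weights. From $\partial^\nu B=\partial\theta\partial^\nu$ we get
\begin{equation}\label{eq:LM}
\partial^\nu B^k=M_k+(\log y)L_k,\qquad\partial L_k=\partial^\nu B^{k+1},\qquad\partial M_k=-(\log y)\,\partial L_k .
\end{equation}
This has two consequences.
\begin{itemize}
\item[(i)] $\partial_jD$ is a combination of boundary operators of weight $|D|+1$, with coefficients polynomial in $\log y_j$.
\item[(ii)] $\theta^\alpha B^\beta$ is a combination of terms $y^\gamma\prod_j(\log y_j)^{e_j}D$, with $e_j\in\{0,1\}$ and $|D|=|\beta|+|\gamma|$.
\end{itemize}
For (ii), note that the $\C[y]$-span of the operators $\partial^k$ $(k<\nu)$, $\partial^\nu B^k$ and $L_k$ contains $1$. It is stable under left multiplication by $\theta$. It is also stable under right multiplication by $B$, because $\partial^kB=(\theta+k+1-\nu)\partial^{k+1}$.

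\begin{lem}\label{lem:boot}
Let $f\in C^\infty(C)$ satisfy the estimates \eqref{eq:crude} with one $N$. Then every $Df$ is bounded, is rapidly decreasing, and extends continuously to $\overline C$. In particular, $f\in\cA(C)$.
\end{lem}

\begin{proof}
Put $\varrho=\min(1,|y_1|,\dots,|y_n|)$. There is $N'$ such that $Df=O(\varrho^{-N'}(1+|y|)^{-M})$ for all $D$ and $M$. Fix $v\in C$. For $y\in\overline C$, the numbers $y_j$ and $v_j$ lie in one closed quadrant. Hence $|y_j+tv_j|$ is comparable to $|y_j|+t$ for $t\ge0$. Now
\[
Df(y)=-\int_0^\infty\partial(v)Df(y+tv)\,dt .
\]
By (i), $\partial(v)Df=O(\varrho^{-N'-1/4}(1+|y|)^{-M})$. So $N'$ may be replaced by $\max(N'-\frac12,0)$, simultaneously for all $D$. After finitely many steps, $N'=0$. The same bound shows that $Df(y+tv)$ converges uniformly on $\overline C$ as $t\to0$. The last assertion follows from (ii).
\end{proof}

Define
\[
\omega_k(t)=1\quad(k<0),\qquad\omega_0(t)=1+\log^+(1/t),\qquad\omega_k(t)=\max(1,t^{-k})\quad(k>0).
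\]

\begin{thm}\label{thm:estimate}
The map $\phi\mapsto f_\phi$ is continuous from $\cS(W)$ to $\cA(C)$. For all $\alpha$ and $M$ there is a continuous seminorm $\|\cdot\|$ on $\cS(W)$ such that
\[
|\partial^\alpha f_\phi(y)|\le\|\phi\|\,(1+|y|)^{-M}\prod_{j=1}^n\omega_{\alpha_j-\nu}(|y_j|)\qquad(y\in\h\cap\g^\times).
\]
\end{thm}

\begin{proof}
We have $\partial^\nu=M_0+(\log y)L_0$ and, for $k\ge1$,
\[
\partial^{\nu+k}=y^{-k}(\theta-1)\cdots(\theta-k+1)L_0 .
\]
By \eqref{eq:LM}, each $\theta^iL_0$ is a combination of boundary operators with coefficients polynomial in $y$ and $y\log y$. Apply Lemmas \ref{lem:crude} and \ref{lem:boot}.
\end{proof}

By \eqref{eq:compare} and monotone convergence we obtain the following.

\begin{cor}\label{cor:weight}
For every $M$ there is $N$ such that the integral \eqref{eq:MPP} of $\phi=(1+|w|)^{-N}$ is
\[
O\Big(|\pi_\g(y)|\,(1+|y|)^{-M}\prod_j\omega_{-\nu}(|y_j|)\Big),\qquad y=\tau(x).
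\]
\end{cor}

\begin{rem}\rm
For a split pair and a Gaussian $\phi$, formula \eqref{eq:split} gives a multiple of $\prod_j|y_j|^{\nu/2}K_{\nu/2}(2|y_j|)$. So for even $\nu$ the bound of Theorem \ref{thm:estimate} is attained near $0$, both for $\alpha=0$ and whenever all $\alpha_j\ge\nu$. For other pairs some of the singularities are absent, as the relations of the next section show.

The bound printed in \cite[Theorem 26]{MPP15} contains a factor $|\det(\mathrm{ad}\,x^2)_{\mathfrak n_{\bar0}}|^{1/2}$, which needs correction when the members differ in size. For $(\GL_1(\R),\GL_2(\R))$, the function $F_\phi$ is the density of the push-forward of $\phi$ by a quadratic form of signature $(2,2)$. If $\phi>0$, it has a positive limit at $0$, whereas that bound is $O(|x|\log(1/|x|))$. We do not use that theorem.
\end{rem}

A \emph{log-monomial} is a product over $j$ of factors $y_j^{k_j}$ with $k_j\ge0$, or $y_j^{k_j}\log y_j$ with $k_j\ge\nu$. Let $\mathcal L_k$ be the span of those with $\sum k_j=k$. Then $B_j\mathcal L_k\subseteq\mathcal L_{k-1}$, where $\mathcal L_{-1}=0$.

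\begin{lem}\label{lem:expansion}
For $f\in\cA(C)$ there are unique $g_k(f)\in\mathcal L_k$, depending continuously on $f$, such that for every $K$
\[
\kappa(y)\Big(f-\sum_{k<K}g_k(f)\Big)(ty)=O(t^{K-1/2})\quad\text{in }\cA(C)\text{ as }t\to0 .
\]
\end{lem}

\begin{proof}
The functionals $g\mapsto Dg(0)$ with $|D|=k$ form a basis of the dual of $\mathcal L_k$, and they vanish on the other $\mathcal L_i$. It suffices to check this in one variable, where $\partial^\nu B^k$ maps $\mathcal L_{\nu+k}$ bijectively onto $\C+\C\log y$.

Choose the $g_k$ so that $R=f-\sum_{k<K}g_k$ satisfies $DR(0)=0$ for $|D|<K$. Integrate along rays from $0$, using (i) and descending induction on $|D|$. This gives $DR=O(|y|^{K-|D|-a})$ near $0$, for $|D|<K$ and every $a>0$. The remaining $DR$ are bounded near $0$. Now apply (ii). Uniqueness is clear.
\end{proof}

\section{The relations along the walls}\label{sec:walls}

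For a real or imaginary coordinate $y_j$, write $t=y_j$ or $t=y_j/i$ respectively, and set
\[
E_j=\begin{cases}\cS(\R)+t^\nu\log|t|\,\cS(\R)&\text{if $y_j$ is real and $\nu$ is even},\\
\cS(\R)+t^\nu\,\mathrm{sgn}(t)\,\cS(\R)&\text{otherwise}.\end{cases}
\]
To a conjugate pair we attach the single space $E_j=\cS(\C)+|y_j|^{2\nu}\log|y_j|\,\cS(\C)$.

Let $\cI$ be the space of the $G$-invariant functions $f$ on $\g^\times$ with the following properties on each Cartan subalgebra.
\begin{itemize}
\item[(I1)] $f\in\cA(C)$ for every chamber $C$, and $f=0$ outside $\tau(W)$.
\item[(I2)] $\eps f$ extends smoothly to the set where neither $p$ nor any noncompact imaginary root vanishes.
\item[(I3)] Suppose $y_j$ is real or imaginary, and is not proportional to a noncompact imaginary root. Then, for generic values of the other coordinates, $\eps f$ agrees near $y_j=0$ with an element of $E_j$.
\item[(I4)] Let $Y_0\in\tau(W)$ be a generic point of the kernel of a noncompact imaginary root. If $p(Y_0)\ne0$, then \eqref{eq:jump} holds for all $k$. If $p(Y_0)=0$, then \eqref{eq:jump} holds for $k<\nu$, and
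\begin{equation}\label{eq:logjump}
b_\pm^k=\frac{1\pm\eta}2\,i^kb_h^k\quad(k\text{ even}),\qquad b_\pm^k=\frac{1+\eta}{\pi}\,i^{k+1}a_h^k\quad(k\text{ odd}).
\end{equation}
\end{itemize}
In the last case there are two possibilities for the pair attached to $Y_0$. If $G_0=\Og_{2,1}$, we put $\eta=0$. If $(G_0,G_0')=(\Sp_2(\R),\Og_{r_0,s_0})$, we take $X_e$ positive definite on $V_0$ and put $\eta=(-1)^{r_0}$.

By Lemma \ref{lem:expansion} in one variable and Borel's lemma, (I3) is a set of linear relations among the coefficients of the expansions at the wall. Thus $\cI$ is a Fr\'echet space for the seminorms \eqref{eq:seminorm}.

\begin{lem}\label{lem:necessary}
We have $\cF\subseteq\cI$. The space $\cI$ is stable under dilations, under multiplication by cut-offs and by $\cP$, and under $P(B)$ for $P\in\cP$.
\end{lem}

\begin{proof}
For $f_\phi$, property (I1) is Theorem \ref{thm:estimate}. The conditions at points with $p\ne0$ follow from Theorem \ref{thm:HCB}(a). Lemma \ref{lem:descent} reduces the others to the case $n=1$, which is treated in Appendix A.

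Stability needs comment only for (I4) with $p(Y_0)=0$. Let $y_j$ be the vanishing coordinate. The relations may be differentiated along the wall, and the elements of $\cP$ are even in $y_j$. So we need only consider dilations, $y_j^2$ and $B_j^2$. By (I3) and evenness, $b_h^k=0$ for odd $k$. This settles the first two. With \eqref{eq:logjump}, it also gives
\[
b_+^k+(-1)^kb_-^k=i^kb_h^k\qquad\text{for all }k.
\]
On $m_h$, the operator $B_j^2$ replaces $(a^k,b^k)$ by $(c_ka^{k+2}+c_k'b^{k+2},\,c_kb^{k+2})$, for certain constants with $c_{\nu-2}=c_{\nu-1}=0$. On $m_\pm$ it acts by the negative of this. So the relations are preserved.
\end{proof}

We use the kernel theorem in the following form \cite[Ch.~II, \S3]{Gr}. Consider two Fr\'echet spaces of smooth functions, defined as here by weighted suprema of derivatives and closed linear conditions, one of them nuclear. Their completed tensor product is the space of functions with finite product seminorms that satisfy the conditions in each variable separately.

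The spaces $E_j$ are Fr\'echet for the seminorms \eqref{eq:seminorm}. They are nuclear, being quotients of $\cS\oplus\cS$. Let $E_\h$ be their completed tensor product, a space of functions on $\{y\in\h:p(y)\neq0\}$.

\begin{lem}\label{lem:Hankel}
There is a topological automorphism $\mathcal H$ of $E_\h$ such that $\mathcal HB_j=y_j\mathcal H$ for all $j$.
\end{lem}

\begin{proof}
It suffices to treat one factor. Let $\chi(x)$ be $|x|^{-\nu-1}$, $x^{-\nu-1}$ or $|x|^{-2\nu-2}$, in the real, imaginary or complex case respectively. By the classical formulas for the transforms of homogeneous distributions, the Fourier transform identifies $E_j$ with the space of smooth functions $u$ such that $\chi(x)u(1/x)$ is smooth at $0$.

In the real variable $t$, it converts $t$ into $-i\partial_x$ and $B$ into $ix(x\partial_x+\nu+1)$. The automorphism $u\mapsto\chi(x)u(1/x)$ intertwines the second operator with the first. For an imaginary coordinate use $-1/x$ in place of $1/x$. In the complex case the same computation applies to $x$ and to $\bar x$.
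\end{proof}

Hence $U_\xi=\mathcal H^{-1}e^{i\xi\cdot\mathbf P}\mathcal H$, $\xi\in\R^n$, is a smooth group of operators on $E_\h$ with generators $iP_a(B)$. Likewise, the Fourier multipliers $e^{i\xi\cdot\mathbf P(c\tau(w))}$ form a smooth group $\widetilde U_\xi$ on $\cS(W)$ with generators $iD_{P_a}$.

List representatives $\h_1,\h_2,\dots$ of the classes of Cartan subalgebras in order of non-increasing split rank. Let $\cI_i$ consist of the elements of $\cI$ that vanish on $\h_1,\dots,\h_{i-1}$, and let $\cS_i=\{\phi\in\cS(W):f_\phi\in\cI_i\}$.

\begin{lem}\label{lem:flow}
The map $\Lambda f=\eps f|_{\h_i}$ sends $\cI_i$ continuously into $E_{\h_i}$. The space $\cS_i$ is stable under $\widetilde U_\xi$, and $\Lambda f_{\widetilde U_\xi\phi}=U_\xi\Lambda f_\phi$ for $\phi\in\cS_i$.
\end{lem}

\begin{proof}
At each noncompact imaginary wall of $\h_i$ we have $m_h=0$. So (I2)--(I4) show that $\Lambda f$ is smooth where $p\ne0$, and lies in $E_j$ in each real or imaginary variable.

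In a complex variable $y$, the terms of the expansions on the four quadrants continue one another and are single valued. So they involve logarithms only through $b\cdot(\log y+\log\bar y)$, where the polynomial $b$ is divisible by $y^\nu$ and by $\bar y^\nu$. By Borel's lemma, $\Lambda f$ lies in $E_j$ in this variable too. The kernel theorem gives the first claim.

Suppose that $\cS_i$ is stable, as it is for $i=1$. By Proposition \ref{pro:radial}, $U_{-\xi}\Lambda f_{\widetilde U_\xi\phi}$ has derivative zero in $\xi$. This proves the formula. The formula shows in turn that $\cS_{i+1}$ is stable.
\end{proof}

\section{The image of the orbital integral map}\label{sec:image}

\begin{thm}\label{thm:main}
For every irreducible real reductive dual pair, the map $\phi\mapsto f_\phi$ is a continuous surjection of $\cS(W)$ onto $\cI$.
\end{thm}

We argue by induction on $\dim V$, the case $\g=0$ being trivial. Call $f\in\cI$ \emph{flat} if $g_k(f)=0$ on every chamber, for all $k$.

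\begin{lem}\label{lem:flat}
Every flat element of $\cI$ belongs to $\cF$.
\end{lem}

\begin{proof}
First let $f\in\cI$ be concentrated at a semisimple $Y_0\ne0$. Since $\tau(W)$ is closed, we may assume $Y_0\in\tau(W)$. By the kernel theorem, $|\pi_\g/\pi_\z|f|_{\z'}$ lies in $\cI(W_0)\,\hat\otimes\,\mathcal B_1$. Here $\mathcal B_1$ is the nuclear Fr\'echet space of the elements of $\mathcal B(\z_1)$ with support in a fixed bounded set. Each factor consists of orbital integrals, by induction and by Theorem \ref{thm:HCB}(b). A completed projective tensor product of surjections of Fr\'echet spaces is surjective. So $f\in\cF$, by Lemma \ref{lem:descent}.

Put $\kappa_1(Y)=\kappa(Y)-\kappa(2Y)$. By a partition of unity, $\cF$ contains the Fr\'echet space of all elements of $\cI$ supported in the support of $\kappa_1$.

Now let $f$ be flat, and put $f_k(Y)=\kappa_1(Y)f(2^kY)$ for $k\in\mathbb Z$. By rapid decay and Lemma \ref{lem:expansion}, each seminorm of $f_k$ is $O(2^{-N|k|})$ for all $N$. The open mapping theorem and a diagonal choice give $\phi_k\in\cS(W)$ with the same decay and with $f_{\phi_k}=f_k$. The series $\sum_k\rho_{2^{-k}}\phi_k$ converges in $\cS(W)$, and its orbital integral is $f$.
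\end{proof}

Let $\cG_k=g_k(\cI)$ and $\cG_k'=g_k(\cF)$. These are finite dimensional spaces of invariant functions on $\g^\times$. The sums $\bigoplus\cG_k$ and $\bigoplus\cG_k'$ are stable under dilations, under $\cP$, and under the operators $P(B)$. Moreover,
\begin{equation}\label{eq:germ}
\kappa\,\cG_k\subseteq\cI .
\end{equation}
To see this, apply to $\kappa(Y)f(tY)$ a continuous functional on $\bigoplus_C\cA(C)$ that vanishes on $\cI$. Lemma \ref{lem:expansion} gives an asymptotic expansion of zero, whose $k$-th term is $t^k$ times a polynomial in $\log t$. So every term vanishes, and we may put $t=1$.

Call a log-monomial \emph{low} if all its exponents are less than $\nu$, and \emph{high} otherwise. Linear combinations are named accordingly. A low function is a polynomial.

Let $N>\max(k,\nu)$ be even, and let $\sigma_N=\sum_jy_j^N\in\cP$. Since $B_j^N$ kills $\mathcal L_k$, on that space we have
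\begin{equation}\label{eq:power}
\sigma_N(B)\,\sigma_N=\sum_jB_j^Ny_j^N=\sum_j\prod_{l=1}^N(\theta_j+l)(\theta_j+l-\nu).
\end{equation}
This operator is zero on the low part of $\mathcal L_k$. It preserves the high part, and its eigenvalues there are positive. Hence $\cG_k$ and $\cG_k'$ contain the low and high parts of their elements.

\begin{pro}\label{pro:high}
Every high element of $\cG_k$ belongs to $\cG_k'$.
\end{pro}

\begin{proof}
Let $g\in\cG_k$ be high and vanish on $\h_1,\dots,\h_{i-1}$. It suffices to find $\phi\in\cS_i$ with $g_k(f_\phi)=g$ on $\h_i$. Indeed, we may then subtract the high part of $g_k(f_\phi)$ and pass to $i+1$.

Suppose that there is no such $\phi$. Then there is a continuous functional $\lambda$ on $E_{\h_i}$, depending only on the terms of degree $k$, such that
\[
\lambda(\Lambda f_\phi)=0\quad(\phi\in\cS_i),\qquad\lambda(\Lambda(\kappa g))\ne0 .
\]
By Lemma \ref{lem:flow}, each $\lambda\circ U_\xi$ also kills these $\Lambda f_\phi$. For $|\xi|\le1$, all these functionals are bounded by one seminorm.

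Let $g'\in\cG_K$ vanish on $\h_1,\dots,\h_{i-1}$. By \eqref{eq:germ} and Lemma \ref{lem:flat}, the function $(\kappa(Y)-\kappa(Y/t))g'(Y)$ equals $f_\phi$ for some $\phi\in\cS_i$. If $K$ is large, homogeneity shows that this function tends to $\kappa g'$ in the above seminorm as $t\to0$. Hence $\lambda(U_\xi\Lambda(\kappa g'))=0$ for $|\xi|\le1$. Differentiating at $\xi=0$ gives
\[
\lambda\big(\Lambda P(B)(\kappa g')\big)=0\qquad(P\in\cP).
\]
On the other hand, by \eqref{eq:power}, for every large even $N$ we can write $g=\sigma_N(B)g'$ with such a $g'\in\cG_{k+N}$. This contradicts $\lambda(\Lambda(\kappa g))\ne0$.
\end{proof}

Let $\Omega\subseteq\g$ be the image of the set where $\tau$ is a submersion. Then $\Omega$ is open, and $C_c^\infty(\Omega)\subseteq\tau_*C_c^\infty(W)$. A \emph{limit functional} on a chamber $C$ is a distribution on $\g$ of the form
\[
\psi\mapsto\lim_{C\ni y\to0}\partial^\alpha f_\psi(y).
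\]
We call it \emph{low} if all $\alpha_j<\nu$. The next statement involves only distributions on $\g$. It is proved in Appendix B.

\begin{pro}\label{pro:nilpotent}
Let $T$ be a linear combination of low limit functionals that vanishes on $\Omega$. Then $T(\psi)=0$ for every $\psi\in C_c^\infty(\g)$ such that $f_\psi$ vanishes outside $\tau(W)$.
\end{pro}

\begin{cor}\label{cor:germs}
For all $k$ we have $\cG_k'=\cG_k$.
\end{cor}

\begin{proof}
By Proposition \ref{pro:high}, it remains to consider a low $g\in\cG_k$. Its expansions at a wall $y_j=0$ have no terms of degree $\ge\nu$. So (I3) says that $\eps g$ is smooth across the wall, and (I4) gives \eqref{eq:jump} for all indices. Thus $\kappa g\in\mathcal B(\g)$, and $\kappa g=f_{\psi_0}$ for some $\psi_0\in C_c^\infty(\g)$.

If $g\notin\cG'_k$, then some linear form in the low coefficients of degree $k$ kills $\cG_k'$ but not $g$. Applied to the Taylor series of $f_\psi$, it defines a combination $T$ of low limit functionals. This $T$ vanishes on $\Omega$, and $T(\psi_0)\ne0$. This contradicts Proposition \ref{pro:nilpotent}.
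\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The Euler operator $\sum\theta_j$ preserves $\cF$, and its only eigenvalue on $\cG_k$ is $k$. So Corollary \ref{cor:germs} provides a linear map $\ell:\cG_k\to\cS(W)$ such that the expansion of $f_{\ell(g)}$ has no terms of degree less than $k$, and has the term $g$ in degree $k$.

The function $\rho_t\,\ell(g(\cdot/t))$ has the same property. For $t\ge2$, its Schwartz seminorms of order $N$ are $O(t^{a+N/2-k}\log^nt)$. Hence $g$ can be realized by a function whose seminorms of order less than $2(k-a)$ are as small as we wish.

Given $f\in\cI$, choose successively such functions $\phi_k$ realizing $g_k(f-\sum_{j<k}f_{\phi_j})$. Take them so small that $\phi=\sum\phi_k$ converges in $\cS(W)$. Then $f-f_\phi$ is flat, and Lemma \ref{lem:flat} completes the proof.
\end{proof}

The description is simplest when there are no noncompact imaginary roots.

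\begin{cor}
Suppose that $G$ is compact, complex, or a quaternionic general linear group. An invariant function $f$ on $\g^\times$ is the orbital integral of a Schwartz function on $W$ if and only if it vanishes outside $\tau(W)$ and $\eps f|_\h\in E_\h$.
\end{cor}

\section*{Appendix A}
\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}

We check (I3) and (I4) for $f_\phi$ when $n=1$. We may assume that $\phi$ is invariant under a maximal compact subgroup of $G$. Put $\psi=\tau_*\phi$ and
\[
\Phi(X)=\hat\psi(X)=\int_W\phi(w)e^{i\langle X,\tau(w)\rangle}\,dw.
\]

\medskip\noindent\underline{Case 1: $\dim\g=1$.}
Here $\tau$ is a non-degenerate quadratic form in $2\nu+2$ variables. It is split if $y_1$ is real, and both of its indices are even if $y_1$ is imaginary. By Fresnel's formula, $\Phi(x)$ is $\chi(x)$ times a smooth function of $1/x$, with $\chi$ as in Lemma \ref{lem:Hankel}. So $\psi\in E_1$. This case is in \cite{Te}.

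\medskip\noindent\underline{Case 2: $\g=\mathfrak{su}_2$.}
The function $\psi$ is radial on $\R^3$. So $\eps f_\phi(t)$, which is proportional to $t\psi(t)$, is a multiple of the derivative of the projection of $\psi$ to a line. That projection is the push-forward of $\phi$ by a quadratic form with indices $(d',d')$, where $d'$ is even. By Case 1, $\eps f_\phi\in\cS+t^{d'-2}\mathrm{sgn}(t)\cS$. Finally, $d'-2\ge\nu$.

\medskip\noindent\underline{Case 3: $\g=\mathfrak{sl}_2(\R)$.}
Rescale $q(X)=\langle X,X\rangle$ so that $q(X_e)=1$. Up to a common constant, $m_\pm(t)$ and $m_h(t)$ are the integrals of $\psi$ over the two sheets of $q=t^2$ and over $q=-t^2$, for the measure $dX/dq$. Let $n_\pm(x)$, $n_h(x)$ be the same integrals of $\Phi$. They converge, because $\langle X,\tau\rangle$ has rank at least $3$ for $X\ne0$, so that $\Phi=O((1+|X|)^{-3/2})$. The classical Fourier transforms of the measures on the hyperboloids give, with a common constant $c$,
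\begin{equation}\label{eq:sl2}
\begin{aligned}
n_\pm(x)&=c\int_0^\infty\big(e^{-xt}m_h(t)\pm ie^{\pm ixt}m_+(t)\mp ie^{\mp ixt}m_-(t)\big)\,dt,\\
n_h(x)&=2c\int_0^\infty\cos(xt)\,m_h(t)\,dt .
\end{aligned}
\end{equation}
To justify this for our $\psi$, convolve with a Gaussian approximate identity and use dominated convergence. The kernels are $O(|q|^{-1/2})$, and so are their Gaussian averages, uniformly. Moreover $|\psi|\,|q|^{-1/2}$ is integrable, by Corollary \ref{cor:weight}.

By \eqref{eq:sl2}, the $n_\bullet$ are smooth on $[0,\infty)$. As Taylor series at $0$, $n_h$ is even and $n_+(x)+n_-(-x)=n_h(ix)$. We claim that, as $x\to\infty$,
\begin{equation}\label{eq:infinity}
\begin{gathered}
n_\bullet(x)\sim c\sum_{k\ge\nu}k!\,c_\bullet^k\,x^{-k-1},\qquad c_h^k=0\ \text{ for $k-\nu$ odd},\\
c_-^k-(-1)^kc_+^k=\eta\,i^{k-1}c_h^k .
\end{gathered}
\end{equation}

For $(\Sp_2(\R),\Og_{r,s})$ we have $\nu=r+s-3$. Fresnel's formula gives
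\[
n_\pm(x)=i^{\pm(r-s)}x^{-\nu-1}n'_\mp(1/x),\qquad n_h(x)=x^{-\nu-1}n_h'(1/x),
\]
where the $n'_\bullet$ are attached to a rescaled Fourier transform of $\phi$. The relations between the Taylor series of the $n'_\bullet$ then give \eqref{eq:infinity}.

For $G=\Og_{2,1}$ we have $\nu=d'-2$, which is even. For every $X\ne0$, the form $\langle X,\tau\rangle$ has indices $(d',d')$. So $v^{-d'}\Phi(X/v)$ extends to a smooth even function of $(v,X)\in\R^4\setminus0$, homogeneous of degree $-d'$. Integrating over $q(X)=\pm1$ and putting $v=1/x$ gives \eqref{eq:infinity} with $\eta=0$.

Now expand \eqref{eq:sl2} term by term, using
\[
\int_0^\infty t^k(a+b\log t)e^{-zt}dt=k!\,z^{-k-1}\Big(a+b\,\frac{\Gamma'(k+1)}{\Gamma(k+1)}-b\log z\Big).
\]
We drop the index $k$. The absence of $\log x$ in \eqref{eq:infinity} means that $b_h=(\pm i)^k(b_++(-1)^kb_-)$ for both signs. Thus $b_++b_-=i^kb_h$ for even $k$, while $b_h=0$ and $b_+=b_-$ for odd $k$. The remaining coefficients are
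\[
c_\pm=a_h-(\pm i)^k\big(a_++(-1)^ka_-\big)-\tfrac\pi2(\pm i)^{k+1}\big(b_+-(-1)^kb_-\big),
\]
together with $c_h=-\pi i^kb_h$ for even $k$ and $c_h=2i^{k+1}a_h$ for odd $k$.

For $k<\nu$, the equations $c_\pm=0$ give \eqref{eq:jump}. The vanishing of $c_h$, for $k<\nu$ and for odd $k-\nu$, gives (I3). The last relation in \eqref{eq:infinity} becomes
\[
b_+-b_-=\eta\,i^kb_h\quad(k\text{ even}),\qquad(1+\eta)a_h=\pi i^{k+1}b_+\quad(k\text{ odd}).
\]
This proves \eqref{eq:logjump}.

\section*{Appendix B}
\setcounter{thm}{0}\renewcommand{\thethm}{B.\arabic{thm}}

We prove Proposition \ref{pro:nilpotent}. Let $\mathcal N$ be the nilpotent cone of $\g$. Limit functionals are tempered, invariant, and supported in $\mathcal N$.

Let $d_1$ be the largest integer $\le d-\nu$, required to be even for $\Og_d$ and $\Sp_d$. Thus $d_1=2d-d'-2$ for $\Og_d$, and $d_1\ge2d-d'$ in the other cases. Let $J$ be the ideal generated by the minors of size $d_1$ of $Y\in\g$ acting on $\C^d$. We use the first copy if there are two, and put $J=(1)$ if $d_1\le0$.

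If the pair has a signature, put $e=\dim_\DD V$. Let $Z_+$ be the set of forms with fewer than $e-r$ negative squares, and $Z_-$ the set of forms with fewer than $e-s$ positive squares. These are closed invariant cones, and they do not meet $\g^\times\cap\tau(W)$.

\begin{lem}\label{lem:geometry}
If the pair has no signature, then $J$ vanishes on $\g\setminus\Omega$. If it has a signature, then $\g\setminus\Omega\subseteq Z_+\cup Z_-$, and $J$ vanishes on $Z_+\cap Z_-$.
\end{lem}

\begin{proof}
In type II we have $\Omega=\g$. In type I without signature, a form of rank $\rho$ on $\C^d$ is a pull-back by an injective map as soon as $\rho\ge2d-d'$. If $G$ is orthogonal, then $\rho$ is even. When $\rho=2d-d'-2$, we apply the same fact to the quotient of $V$ by a line in the radical.

With a signature, a form is a pull-back by an injective map exactly when it lies outside $Z_+\cup Z_-$. On $Z_+\cap Z_-$ the rank over $\DD$ is at most $2e-r-s-2$. So the rank on $\C^d$ is at most $2d-d'-2$. It is at most $2d-d'-4$ for the quaternions, which is the only case here with complex group $\Og_d$.
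\end{proof}

Let $\mathcal D$ be the algebra of differential operators on $\g$ with polynomial coefficients.

\begin{lem}\label{lem:operator}
Let $T$ be a combination of low limit functionals. For every $N$ there is a $\g$-invariant $D\in\mathcal DJ^N$ such that $DT=T$.
\end{lem}

\begin{proof}
We may assume $d_1>0$. By Theorem \ref{thm:Fourier}, $\hat T$ is determined by the family $u=(u_C)$ of the polynomials $\pi_\g\hat T|_C$, and these are low. Invariant operators act on each $u_C$ through the Harish-Chandra homomorphism $\mathcal D^\g\to R$. Here $R$ is the algebra of $\mathcal W$-invariant differential operators on $\h_\C$ with polynomial coefficients.

This homomorphism is surjective \cite{Wa,LS}. Moreover, $\C[y]$ is a semisimple $R$-module whose endomorphisms come from $\C[\mathcal W]$ \cite[\S1]{Wa}. Let $I\subseteq R$ be the left ideal that is the image of $(\mathcal D\,\partial(J^N))^\g$. We have to show that $u\in Iu$.

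Choose an $R$-linear projection of $\bigoplus_C\C[y]$ with kernel $Iu$. It is a matrix over $\C[\mathcal W]$. So the components of the image of $u$ are low, and they are killed by $I$. It is therefore enough to prove that a low polynomial $v$ with $Iv=0$ is zero.

Consider the subspace of $\C^d$ of dimension $d_1$ with weights $y_1,\dots,y_l$ (for $\GL_d$) or $\pm y_1,\dots,\pm y_l$ (otherwise). Let $\g_1\subseteq\g_\C$ be the corresponding classical subalgebra, and $\mu\in J$ the corresponding principal minor.

A regular $X_0\in\h_\C$ has a closed orbit under the connected complex group, and its stabilizer fixes $\mu$. Hence there is an equivariant polynomial map $X\mapsto\mu_X$, with values in the span of the translates of $\mu^N$, such that $\mu_{X_0}=\mu^N$. The operator with local expression $\partial(\mu_X)$ at $X$ lies in $(\mathcal D\,\partial(J^N))^\g$. So $\partial(\mu^N)$ kills the local invariant extension of $v/\pi_\g$ at every such $X_0$. Harish-Chandra's formula for the radial component on $\g_1$ now gives
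\[
(\partial_1\cdots\partial_l)^{2N}\big(v\,\pi_{\g_1}/\pi_\g\big)=0 .
\]
The polynomial $\pi_\g/\pi_{\g_1}$ has degree $d-d_1\ge\nu$ in each of $y_1,\dots,y_l$, and $v$ is low. So the rational function $v\,\pi_{\g_1}/\pi_\g$ vanishes at infinity in each of these variables. The operators $\partial_1,\dots,\partial_l$ preserve such rational functions and are injective on them. Thus $v=0$.
\end{proof}

\begin{lem}\label{lem:oneside}
Suppose that the pair has a signature. An invariant distribution $T_+$ supported in $Z_+\cap\mathcal N$ is a combination of limit functionals on chambers contained in $Z_+$. The same holds for $Z_-$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:HCB}(b), $T_+$ defines a continuous form on $\mathcal B(\g)$. It kills the functions that vanish near the origin, and hence those that vanish there to high order. So $T_+$ is a combination of limit functionals.

Call $\h$ \emph{distant} if it has no chamber in $Z_+$. Write $\h=\mathfrak t\oplus\mathfrak a$ for the compact and split parts, and put $m(\h)=\frac12\dim_\DD\mathfrak aV$. A form in $\h\cap\g^\times$ is split on $\mathfrak aV$, and it can be chosen positive on the complement. So $\h$ is distant if and only if $m(\h)\ge e-r$.

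Suppose that a homogeneous Taylor term of an orbital integral vanishes on the chambers in $Z_+$ and on the distant subalgebras. Then it is zero. Indeed, on the first $\h_i$ where it is not zero, it has no jumps. So its product with $\eps$ is one polynomial, and this polynomial vanishes on a chamber. It follows that $T_+=T'+T''$, where $T'$ comes from chambers in $Z_+$ and $T''$ from distant subalgebras. Then $T''=T_+-T'$ is supported in $Z_+$. We show that $T''=0$.

Suppose not. Choose $\h$ of minimal split rank on which $\Theta=\widehat{T''}$ is not zero. By Theorem \ref{thm:Fourier}(b), $m(\h)\ge e-r$. Let $X_0\in\mathfrak t$ be generic, and let $\z$ be its centralizer. The roots of $\z$ are the real roots of $\h$, and $\z$ is split modulo its center.

Let $\Theta_0$ be the function on $\z$ equal to $|\pi_\z|^{-1}$ on the conjugates of $\h$, and to zero elsewhere. By Theorem \ref{thm:Fourier}(a), near $X_0$ in $\z$ we have
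\[
|\pi_\g/\pi_\z|\,\Theta=u\,\Theta_0
\]
for a non-zero invariant polynomial $u$ on $\z$. The invariant constant coefficient operator dual to the leading term of $u$ maps $u\Theta_0$ to a non-zero multiple of $\Theta_0$.

Up to a constant, $\Theta_0$ is the Fourier transform of the measure $\psi\mapsto\int_K\int_{\mathfrak n}\psi(k.X)\,dX\,dk$, where $K$ and $\mathfrak n$ come from an Iwasawa decomposition for $\z$. This measure is homogeneous, and its support is the nilpotent cone of $\z$. By \cite[Theorem 8.1.8]{Ho}, the wave front set of $\Theta$ at $X_0$ therefore contains all non-zero nilpotent elements of $\z$. By \cite[Lemma 8.1.7]{Ho}, they all lie in $Z_+$.

However, $\z$ contains a product of copies of $\mathfrak{sl}_2(\R)$, one for each real coordinate and each conjugate pair. They act on mutually orthogonal summands of $\mathfrak aV$. Each copy contains a nilpotent element that is a negative semidefinite form, of half the full rank, on its summand. The sum of these elements has $m(\h)\ge e-r$ negative squares, so it is not in $Z_+$. This is a contradiction.
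\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:nilpotent}]
If the pair has no signature, Lemma \ref{lem:geometry} gives $J^NT=0$ for large $N$. Then $T=0$, by Lemma \ref{lem:operator}.

Suppose that the pair has a signature. Then $G$ is connected, and $T$ is supported in the union of the two closed semialgebraic sets $Z_\pm\cap\mathcal N$. So $T=T_1+T_2$, where $T_1$ and $T_2$ are tempered and supported in $Z_+\cap\mathcal N$ and $Z_-\cap\mathcal N$ respectively. This follows from the Hahn--Banach theorem and the partition of unity for Schwartz functions on open semialgebraic sets \cite{AG08}.

For $X\in\g$, the distribution $X.T_1=-X.T_2$ is supported in $Z_+\cap Z_-$. So it is killed by $J^N$ for large $N$. Take $D$ as in Lemma \ref{lem:operator}. Then $X.(DT_i)=D(X.T_i)=0$. Hence $T=DT_1+DT_2$ is a decomposition into invariant distributions, supported in the same two sets. By Lemma \ref{lem:oneside}, $T$ is a combination of limit functionals on chambers outside $\tau(W)$.
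\end{proof}

\begin{thebibliography}{MPP20}

\bibitem[AG08]{AG08} A. Aizenbud and D. Gourevitch, \emph{Schwartz functions on Nash manifolds}, Int. Math. Res. Not. (2008), Art. ID rnm155.

\bibitem[AG09]{AG09} A. Aizenbud and D. Gourevitch, \emph{Generalized Harish-Chandra descent, Gelfand pairs, and an Archimedean analog of Jacquet--Rallis's theorem}, Duke Math. J. 149 (2009), 509--567.

\bibitem[AG13]{AG13} A. Aizenbud and D. Gourevitch, \emph{Smooth transfer of Kloosterman integrals (the Archimedean case)}, Amer. J. Math. 135 (2013), 143--182.

\bibitem[BLNS]{BLNS} G. Bellamy, T. Levasseur, T. Nevins and J. T. Stafford, \emph{Quantum Hamiltonian reduction for polar representations}, arXiv:2109.11467.

\bibitem[Bo]{Bo} A. Bouaziz, \emph{Int\'egrales orbitales sur les alg\`ebres de Lie r\'eductives}, Invent. Math. 115 (1994), 163--207.

\bibitem[Gr]{Gr} A. Grothendieck, \emph{Produits tensoriels topologiques et espaces nucl\'eaires}, Mem. Amer. Math. Soc. 16 (1955).

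\bibitem[HJ]{HJ} P. Harinck and N. Jacquet, \emph{Distributions propres invariantes sur la paire sym\'etrique $(\mathfrak{gl}(4,\R),\mathfrak{gl}(2,\R)\times\mathfrak{gl}(2,\R))$}, J. Funct. Anal. 261 (2011), 2362--2436.

\bibitem[HC57]{HC57} Harish-Chandra, \emph{Fourier transforms on a semisimple Lie algebra I}, Amer. J. Math. 79 (1957), 193--257.

\bibitem[HC65]{HC65} Harish-Chandra, \emph{Invariant eigendistributions on a semisimple Lie algebra}, Publ. Math. IH\'ES 27 (1965), 5--54.

\bibitem[H\"o]{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem[Le]{Le} T. Levasseur, \emph{Invariant distributions supported on the nilpotent cone of a semisimple Lie algebra}, Trans. Amer. Math. Soc. 353 (2001), 4189--4202.

\bibitem[LS]{LS} T. Levasseur and J. T. Stafford, \emph{Invariant differential operators and an homomorphism of Harish-Chandra}, J. Amer. Math. Soc. 8 (1995), 365--372.

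\bibitem[MPP15]{MPP15} M. McKee, A. Pasquale and T. Przebinda, \emph{Semisimple orbital integrals on the symplectic space for a real reductive dual pair}, J. Funct. Anal. 268 (2015), 278--335; arXiv:1112.0479 (whose numbering we use).

\bibitem[MPP20]{MPP20} M. McKee, A. Pasquale and T. Przebinda, \emph{Derivatives of elliptic orbital integrals on a symplectic space}, J. Lie Theory 30 (2020), 489--512.

\bibitem[Te]{Te} A. Tengstrand, \emph{Distributions invariant under an orthogonal group of arbitrary signature}, Math. Scand. 8 (1960), 201--218.

\bibitem[Va]{Va} V. S. Varadarajan, \emph{Harmonic Analysis on Real Reductive Groups}, Lecture Notes in Math. 576, Springer, 1977.

\bibitem[Wa]{Wa} N. R. Wallach, \emph{Invariant differential operators on a reductive Lie algebra and Weyl group representations}, J. Amer. Math. Soc. 6 (1993), 779--816.

\end{thebibliography}
\end{document}
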